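\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Iqp}{(\mathbf{I}_{q,p})}

\begin{document}

\title[Isometric embeddability of $S_q^m$ into $S_p^n$: a short proof]
{Isometric Embeddability of $S_q^m$ into $S_p^n$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\leq p\leq\infty$, $1<q\leq\infty$, $p\neq q$ and $n\geq m\geq2$. We give
a short proof that a linear isometry from $S_q^m$ into $S_p^n$ can exist only
when $q=2$. This contains the main theorem of Chattopadhyay, Hong, Pal, Pradhan
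and Ray (\textit{J. Funct. Anal.} 282 (2022)). The proof moves the pencil $A+tB$
by a one-parameter unitary group, once for $q>2$ and once for $q<2$. It uses the
spectral theorem, H\"older's inequality and Taylor's formula. It needs no
operator integrals, no analytic choice of eigenvalues and no derivative of a
Schatten norm.
\end{abstract}
\maketitle

\section{Introduction and main results}

Linear isometries of $\ell_p$ and $L_p$ were described by Banach \cite{Ba32} and
Lamperti \cite{La58}. Between finite dimensional spaces with different exponents,
isometries are rare. Lyubich and Vaserstein \cite{LyVa93} studied the real case,
and Lyubich and Shatalova \cite{LySh04} proved that the complex space $\ell_q^m$,
$m\geq 2$, can be isometric to a subspace of $\ell_p^n$, $p\neq q$, only if $q=2$
and $p$ is an even integer.

For Schatten classes, Gupta and Reza \cite{GuRe18} and Ray \cite{Ra20} settled the
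case $q=1$, and Ray also settled $2<q<\infty=p$. Chattopadhyay, Hong, Pal, Pradhan
and Ray \cite[Theorem 1.1]{CHPPR} then showed that an isometric embedding of
$S_q^m$ into $S_p^n$ with $p\neq q$ forces $q=2$ whenever $(q,p)$ belongs to
\begin{equation}\label{range}
\big((1,\infty]\times(1,\infty)\big)\cup
\big(((1,\infty)\setminus\{3\})\times\{1,\infty\}\big).
\end{equation}
The purpose of this paper is to give an elementary proof of their theorem, in the
following form. All spaces are complex, and all embeddings are complex-linear.

\begin{thm}\label{main}
Let $1\leq p\leq\infty$ and $1<q\leq\infty$ with $p\neq q$, and let
$2\leq m\leq n$. If $S_q^m$, or merely $\ell_q^2$, embeds isometrically into
$S_p^n$, then $q=2$.
\end{thm}

The theorem follows from Lemma \ref{reduct}, Theorem \ref{large} and Theorem
\ref{small}. It covers all of \eqref{range}, together with the pairs $(3,1)$,
$(3,\infty)$ and $(\infty,1)$, which are also known \cite{Ra20,CPS,XZL}. The value
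$q=2$ does occur, because the first row of $S_p^{m^2}$ is isometric to $S_2^m$.

We know of three earlier approaches. The proof in \cite{CHPPR} combines the
Kato--Rellich theorem, multiple operator integrals, Birkhoff--James orthogonality
and the PL-convexity of $S_1$; it was carried into the range $p<1$ in \cite{CHPR}.
Chattopadhyay, Pradhan and Skripka \cite{CPS} treat $1<p<\infty$, provided that
$q>2$ or $q<p$, by combining Hein\"avaara's theorem that real planes in $S_p$ embed
into $L_p$ \cite{He} with a theorem of Dor \cite{Do76}. The closest work is that of
Xu, Zhang and Liu \cite{XZL}, who determine all $q$ for which $\ell_q^2$ embeds
into $S_p^n$ when $0<p<\infty$. They expand the circular means of $\|A+zB\|_p^p$
by means of the local Smith form, an iterated analytic block reduction, and a
divided difference formula for the complex Hessian of a trace function. Their
theorem includes $p<1$, which ours does not, and it does not include $p=\infty$.

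Each of these approaches rests on second order or finer information about the
Schatten norm. We avoid computing such information by using unitary invariance.
Let $A$ and $B$ be the images of the unit vectors of $\ell_q^2$. There are two
steps, and each is the same for all $p\in[1,\infty]$.
\begin{itemize}
\item[(i)] \textit{Rotating a norming functional ($q>2$).} If $Y$ norms $A$, then
$\|A+twB\|_p$ dominates the smooth function $\re\Tr(e^{itH}(A+twB)Y)$, whose second
derivative at $0$ is affine in $w$. If the norm is flat to second order, this
forces $BY=0$ (Lemma \ref{flat}). The lemma is a qualitative form of complex
convexity; it could also be deduced from H\"older's inequality and Haagerup's
inequality for $S_1$ \cite[Theorem 4.3]{DGT}. The resulting disjointness of $A$
and $B$ is obtained by other means in \cite{XZL} for $p<\infty$, and its analogue
for $p=\infty$ is in \cite[Section 3]{CHPPR}.
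\item[(ii)] \textit{Rotating the pencil ($q<2$).} Here errors of order $t^2$ are
harmless, and one unitary conjugation makes $A$ and $B$ commute up to such an error
(Lemma \ref{commute}). This is the classical first step of degenerate perturbation
theory \cite[Chapter II]{Ka}, in the form known as the Schrieffer--Wolff
transformation \cite{SW66}. We then compare powers of $t$, as in
\cite{LySh04,CHPPR}.
\end{itemize}
Our contribution is the direct proof of (i) and the observation that these two
steps suffice. Both are proved in full below.

Section \ref{prel} fixes notation and reduces the problem to self-adjoint
matrices. Sections \ref{seclarge} and \ref{secsmall} treat $q>2$ and $q<2$ and
complete the proof of Theorem \ref{main}. Section \ref{infinite}, which is not
needed for that theorem, adapts the argument to infinite dimensions.

\section{Preliminaries}\label{prel}

For $1\leq p\leq\infty$, let $\|X\|_p$ be the $\ell_p$-norm of the singular values
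of $X$, and let $S_p^n$ be the space $M_n$ of complex $n\times n$ matrices with
this norm. We write $1/p+1/p'=1$, with $1/\infty=0$. We use only the basic
properties of these norms \cite[Chapter IV]{Bh97}: they are unchanged by taking
adjoints and by multiplying on either side by a unitary, and
\[
\|X\oplus Y\|_p=\big\|(\|X\|_p,\|Y\|_p)\big\|_p,
\qquad |\Tr(XY)|\leq\|X\|_p\|Y\|_{p'}.
\]

\subsection{Reduction to self-adjoint matrices}
The following definition is that of \cite{CHPPR}, except that we keep the
parameter complex.

\begin{dfn}
A pair $(A,B)$ in $M_N$ has $\Iqp$ if $A=\diag(a_1,\dots,a_N)$ is real,
$B=(b_{ij})$ is self-adjoint, $\|A\|_p=\|B\|_p=1$, and
\[
\|A+zB\|_p=\|(1,z)\|_q\qquad\text{for all } z\in\C.
\]
\end{dfn}

The next lemma is the usual $2\times2$ dilation, used in the same way in
\cite{Ra20,CHPPR}.

\begin{lma}\label{reduct}
If $\ell_q^2$, or $S_q^m$ with $m\geq2$, embeds isometrically into $S_p^n$, then
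some pair in $M_{2n}$ has $\Iqp$.
\end{lma}

\begin{proof}
The diagonal of $S_q^m$ contains $\ell_q^2$, so in either case there is a linear
isometry $T:\ell_q^2\to S_p^n$. With $A_0=T(1,0)$ and $B_0=T(0,1)$, put
\[
A=2^{-1/p}\begin{bmatrix}0&A_0\\A_0^*&0\end{bmatrix},\qquad
B=2^{-1/p}\begin{bmatrix}0&B_0\\B_0^*&0\end{bmatrix}.
\]
Exchanging the two block columns turns $2^{1/p}(uA+zB)$ into
$T(u,z)\oplus T(\bar u,\bar z)^*$. Both summands have norm $\|(u,z)\|_q$, so
$\|uA+zB\|_p=\|(u,z)\|_q$ for all $u,z\in\C$. Finally, conjugate $A$ and $B$ by a
unitary which diagonalizes $A$.
\end{proof}

\section{Embeddability of $S_q^m$ into $S_p^n$ for $q>2$}\label{seclarge}

\begin{lma}\label{flat}
Let $1\leq p\leq\infty$, and let $A,B,Y\in M_N$ satisfy $\|Y\|_{p'}=\Tr(AY)=1$. If
$\|A+zB\|_p\leq1+o(|z|^2)$ as $z\to0$ in $\C$, then $BY=0$.
\end{lma}

\begin{proof}
Fix a self-adjoint $H\in M_N$ and $w\in\C$, and consider the smooth function
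\[
\varphi(t)=\re\Tr\big(e^{itH}(A+twB)Y\big),\qquad t\in\R.
\]
Then $\varphi(0)=1$. Since $e^{itH}$ is unitary, H\"older's inequality gives
$\varphi(t)\leq\|A+twB\|_p\leq1+o(t^2)$. Hence
\[
0\geq\lim_{t\to0}\frac{\varphi(t)+\varphi(-t)-2}{t^2}=\varphi''(0)
=2\re\big(iw\Tr(HBY)\big)-\re\Tr(H^2AY).
\]
This holds for every $w\in\C$, so $\Tr(HBY)=0$. The self-adjoint matrices span
$M_N$, and therefore $BY=0$.
\end{proof}

\begin{thm}\label{large}
Let $2<q\leq\infty$ and $1\leq p\leq\infty$. If $(A,B)$ has $\Iqp$, then $p=q$.
\end{thm}

\begin{proof}
Since $q>2$, we have $\|(1,z)\|_q=1+o(|z|^2)$, so Lemma \ref{flat} applies. If $Y$
is diagonal and its $j$-th diagonal entry is non-zero, then $BY=0$ implies that the
$j$-th column of $B$ vanishes. As $B=B^*$, so does the $j$-th row.

\smallskip
\noindent\textbf{Case-I:} $p<\infty$. Take
$Y=\diag\big(\sgn(a_j)|a_j|^{p-1}\big)$, with entry $0$ where $a_j=0$. Then
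$\|Y\|_{p'}=\Tr(AY)=1$, so the $j$-th row and column of $B$ vanish whenever
$a_j\neq0$. After reordering the basis, $A=A_1\oplus0$ and $B=0\oplus B_2$. Thus
$2^{1/q}=\|A+B\|_p=2^{1/p}$, and $p=q$.

\smallskip
\noindent\textbf{Case-II:} $p=\infty$. For each $j$ with $|a_j|=1$, take
$Y=a_jE_{jj}$, where $E_{jj}$ is the matrix unit. The $j$-th row and column of $B$
vanish for all these $j$. After reordering the basis, $A=A_1\oplus A_2$ and
$B=0\oplus B_2$, with $\|A_1\|_\infty=1$ and $\|A_2\|_\infty<1$. Thus
$\|(1,t)\|_q=\|A+tB\|_\infty=1$ for small $t>0$, and $q=\infty$.
\end{proof}

\begin{rmrk}
Complex scalars are essential here. Over $\R$, the plane $\ell_\infty^2$ is
isometric to $\ell_1^2$, and so it embeds into $S_1^2$.
\end{rmrk}

\section{Embeddability of $S_q^m$ into $S_p^n$ for $1<q<2$}\label{secsmall}

\begin{lma}\label{commute}
Let $1\leq p\leq\infty$, let $A=\diag(a_1,\dots,a_N)$ be real, and let $B=(b_{ij})$
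be self-adjoint. With $a=(a_1,\dots,a_N)$, there is $d\in\R^N$ such that
\[
\|A+tB\|_p=\|a+td\|_p+O(t^2)\qquad\text{as } t\to0 \text{ in }\R.
\]
\end{lma}

\begin{proof}
Define $K=(k_{ij})$ by $k_{ij}=b_{ij}/(a_i-a_j)$ if $a_i\neq a_j$, and $k_{ij}=0$
otherwise. Then $K^*=-K$, so $e^{tK}$ is unitary. The matrix $D=B+KA-AK$ has
$(i,j)$ entry $b_{ij}$ if $a_i=a_j$, and $0$ otherwise. Hence $D$ is self-adjoint
and commutes with $A$. Moreover,
\[
e^{tK}(A+tB)e^{-tK}=A+tD+O(t^2).
\]
By unitary invariance and the triangle inequality,
$\|A+tB\|_p=\|A+tD\|_p+O(t^2)$. Now diagonalize $D$ on each eigenspace of $A$, and
let $d$ be the resulting diagonal.
\end{proof}

\begin{thm}\label{small}
Let $1<q<2$ and $1\leq p\leq\infty$. If $(A,B)$ has $\Iqp$, then $p=q$.
\end{thm}

\begin{proof}
We let $t\to0^+$ throughout. Since $2q>2$, Lemma \ref{commute} and $\Iqp$ give
\begin{equation}\label{scalar}
\|a+td\|_p=1+\tfrac1q\,t^q+O(t^2).
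\end{equation}

\noindent\textbf{Case-I:} $p<\infty$. The function $|a_j+td_j|^p$ is smooth at $0$
if $a_j\neq0$, and equals $|d_j|^pt^p$ if $a_j=0$. Summing over $j$, we get
$\|a+td\|_p^p=1+\alpha t+\beta t^p+O(t^2)$ for some $\alpha,\beta\in\R$. Compare
this with the $p$-th power of \eqref{scalar} and divide by $t^q$. As $q<2$, we
obtain
\[
\alpha t^{1-q}+\beta t^{p-q}\longrightarrow p/q.
\]
A linear combination of powers of $t$ with non-zero exponents tends to $0$ or to
$\pm\infty$. Since $q\neq1$, it follows that $p=q$.

\smallskip
\noindent\textbf{Case-II:} $p=\infty$. The function $\|a+td\|_\infty$ is the maximum
of the finitely many affine functions $\pm(a_j+td_j)$, so it equals $1+\alpha t$
for some $\alpha\in\R$ and all small $t\geq0$. Then \eqref{scalar} gives
$\alpha t^{1-q}\to1/q$, which is impossible. So this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
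Lemma \ref{reduct} provides a pair with $\Iqp$. Since $p\neq q$, Theorem
\ref{large} excludes $q>2$ and Theorem \ref{small} excludes $1<q<2$.
\end{proof}

\section{Isometric embeddability of $S_q$ into $S_p$}\label{infinite}

Let $S_p$ be the Schatten class on $\ell_2$, with $S_\infty$ the compact operators.
The following statement contains the infinite dimensional theorem of
\cite[Section 5]{CHPPR}. For $p<\infty$ see also \cite{CPS,XZL}. The case
$p=\infty$ is a question of Misra recorded in \cite{Ra20}, and is answered there
for $q>2$.

\begin{thm}
Let $1\leq p\leq\infty$ and $p\neq q$. If $2<q\leq\infty$, or if $1<q<2\leq p$,
then neither $\ell_q^2$ nor $S_q$ embeds isometrically into $S_p$.
\end{thm}

\begin{proof}
Suppose that an embedding exists. The proof of Lemma \ref{reduct}, with the
spectral theorem for compact operators, gives self-adjoint $A,B\in S_p$ with $\Iqp$,
where $A=\diag(a_1,a_2,\dots)$ and $a_j\to0$.

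\smallskip
\noindent\textbf{Case-I:} $q>2$. Section \ref{seclarge} applies with $H$ a bounded
self-adjoint operator and $Y\in S_{p'}$ ($Y$ is merely bounded if $p=1$). Indeed,
$AY$ and $BY$ are of trace class and $t\mapsto e^{itH}$ is smooth in norm, so
$\varphi$ is smooth. When $p=\infty$, the bound $\|A_2\|_\infty<1$ holds because
$a_j\to0$. We conclude that $p=q$, a contradiction.

\smallskip
\noindent\textbf{Case-II:} $1<q<2\leq p<\infty$. For $p\geq2$ and $X,Z\in S_p$, the
inequality of Ball, Carlen and Lieb \cite[Theorem 1]{BCL} states that
\[
\Big(\frac{\|X+Z\|_p^p+\|X-Z\|_p^p}{2}\Big)^{2/p}\leq\|X\|_p^2+(p-1)\|Z\|_p^2.
\]
With $X=A$ and $Z=tB$ it gives $(1+t^q)^{2/q}\leq1+(p-1)t^2$, which fails for small
$t>0$.

\smallskip
\noindent\textbf{Case-III:} $1<q<2$ and $p=\infty$. The set $J=\{j:|a_j|=1\}$ is
finite, and $\sup_{j\notin J}|a_j|<1$. Define $k_{ij}$ as in Lemma \ref{commute} if
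$i\in J$ or $j\in J$, and put $k_{ij}=0$ otherwise. The denominators that occur are
bounded away from zero, so $K$ is supported on finitely many square summable rows
and columns. Thus $K$ is bounded, and $K^*=-K$. Put $D=B+KA-AK$. With respect to $J$
and its complement, $A=A_1\oplus A_2$ and $D=D_1\oplus D_2$, where $A_1$ and $D_1$
are commuting self-adjoint matrices and $\|A_2\|_\infty<1=\|A_1\|_\infty$. For small
$t$, as in Lemma \ref{commute},
\[
\|A+tB\|_\infty=\|A+tD\|_\infty+O(t^2)=\|A_1+tD_1\|_\infty+O(t^2).
\]
Diagonalizing $A_1$ and $D_1$ simultaneously gives \eqref{scalar} with $p=\infty$,
which was ruled out in Case-II of Theorem \ref{small}.
\end{proof}

\end{document}
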